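\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\id}{id}

\title[Beyond square-free cardinality]{Indecomposable solutions of the Yang--Baxter equation beyond square-free cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
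Ced\'o and Okni\'nski proved that an indecomposable involutive solution of the Yang--Baxter equation of square-free cardinality is a multipermutation solution. We extend this theorem to all cardinalities and to non-involutive solutions. Let $X$ be a finite indecomposable non-degenerate solution and let $\pi$ be the set of primes whose square divides $|X|$. Then $X$ is a multipermutation solution if and only if its derived group is nilpotent and the Hall $\pi$-part of its permutation skew brace is right nilpotent. We give sharp bounds for the multipermutation level, and we also treat decomposable solutions whose orbits are permuted transitively by automorphisms. In the opposite direction, we construct a simple involutive solution of every cardinality that is not square-free. This settles a problem left open by Ced\'o and Okni\'nski and determines all cardinalities of finite simple involutive solutions.
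\end{abstract}

\maketitle

\section{Introduction}

A \emph{solution} is a finite non-empty set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all maps $\sigma_x,\tau_y$ are bijective. It is \emph{involutive} if $r^2=\id$. We do not assume this unless we say so. The \emph{derived group} of $X$ is
\[
D(X)=\langle\delta_y:y\in X\rangle\le\Sym(X),\qquad \delta_y(x)=\sigma_y\tau_{\sigma_x^{-1}(y)}(x).
\]
It is the inner group of the derived rack, and it is trivial for involutive solutions.

The \emph{orbits} of $X$ are those of $\langle\sigma_x,\tau_x:x\in X\rangle$, and $X$ is \emph{indecomposable} if there is only one. More generally, we call $X$ \emph{homogeneous} if $\Aut(X,r)$ permutes the orbits transitively. The retraction $\Ret(X)$ identifies $x$ and $y$ when $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$. The level $\mpl(X)$ is the least $t\ge0$ with $|\Ret^t(X)|=1$, or $\infty$ if there is none. If it is finite, $X$ is a \emph{multipermutation solution}. Finally, $X$ is \emph{simple} if $|X|>1$ and every surjective homomorphism of solutions $X\to Y$ is bijective or has $|Y|=1$.

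\subsection*{Previous results}
Etingof, Schedler and Soloviev \cite{ESS} showed that indecomposable involutive solutions of prime cardinality have level $1$. Ced\'o and Okni\'nski \cite[Theorems 4.1 and 4.5, Corollary 4.2]{CO23} proved the following.

\begin{quote}
\emph{An indecomposable involutive solution whose cardinality is a product of $k$ distinct primes has level at most $k$. Only these primes divide the order of its permutation group, and the Sylow subgroups are elementary abelian. If $k>1$, the solution is not simple.}
\end{quote}

Dietzel \cite{Di} used this to describe such solutions as iterated coprime extensions. For every $n$ that is not square-free there is an indecomposable irretractable involutive solution of cardinality $n$ \cite{CO26}, so an extension to other cardinalities must involve more than $|X|$. The standard group-theoretic criteria restrict the whole permutation group: an involutive solution is a multipermutation solution if this group is abelian \cite{CJO}, or if all its Sylow subgroups are cyclic \cite{ALV}. For non-involutive solutions, the statement above fails already for the dihedral quandle of order $3$.

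Simple involutive solutions are known for the cardinalities $m^2$ \cite{CO21}, for prime powers \cite{CO26}, and for the cardinalities $p^2n$ where the prime $p$ divides $q-1$ for every prime $q\mid n$ (see \cite[Section 1]{CO26}). Their existence for all cardinalities $m^2n$ with $m,n>1$ was claimed in \cite[Theorem 4.12]{CO21}, but the construction was incorrect. The problem is stated as open in \cite[Section 1]{CO26}.

\subsection*{New results}
Let $B=\G(X,r)$ be the permutation skew brace of $X$. If $D(X)$ is nilpotent, then so is $(B,+)$, and for every set of primes $\pi$ its Hall $\pi$-subgroup $B_\pi$ is a skew brace. We write $\ell(C)\in\{0,1,\dots,\infty\}$ for the length of the socle series of a skew brace $C$. If $(C,+)$ is nilpotent, then $\ell(C)<\infty$ means that $C$ is right nilpotent \cite{CSV}.

\begin{mainthm}\label{A}
Let $X$ be a homogeneous solution with orbits of length $d$, and let $B=\G(X,r)$. Let $\pi$ be the set of primes $p$ with $p^2\mid d$, and let $k$ be the number of primes dividing $d$ exactly once. Then $X$ is a multipermutation solution if and only if $D(X)$ is nilpotent and $\ell(B_\pi)<\infty$. In that case:
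\begin{enumerate}
\item $\ell(B_\pi)\le\ell(B)\le\ell(B_\pi)+k$;
\item if $X$ is indecomposable, then $\ell(B_\pi)\le\mpl(X)\le\ell(B_\pi)+k$;
\item if $p\notin\pi$ divides $|B|$, then $p\mid d$ and $B_p$ is a trivial brace on an elementary abelian group.
\end{enumerate}
\end{mainthm}

The theorem of Ced\'o and Okni\'nski is the case where $X$ is involutive, has one orbit, and $\pi=\emptyset$, so that $B_\pi=0$. Theorem~\ref{A} relaxes all three hypotheses. The upper bound is sharp, and for no value of $d$ can a prime be removed from $\pi$ (Proposition~\ref{sharp}). Here are two consequences that do not mention braces.

\begin{maincor}\label{B}
An indecomposable solution, not necessarily involutive, whose cardinality is a product of $k$ distinct primes is a multipermutation solution if and only if its derived group is nilpotent. Its level is then at most $k$. The same holds, with the bound $k+1$, for homogeneous solutions whose orbit length is a product of $k$ distinct primes.
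\end{maincor}

For instance, every involutive solution of square-free cardinality with a transitive automorphism group is a multipermutation solution.

\begin{maincor}\label{C}
Let $X$ be an indecomposable involutive solution, $G=\langle\sigma_x:x\in X\rangle$, and $\pi=\{p:p^2\text{ divides }|X|\}$. If a Hall $\pi$-subgroup of $G$ is abelian, or has cyclic Sylow subgroups, then $X$ is a multipermutation solution. In particular, this holds if $|X|=p^am$ with $m$ square-free and $G$ has abelian Sylow $p$-subgroups.
\end{maincor}

Together with explicit constructions, we obtain two exact arithmetic criteria. The first settles the open problem mentioned above.

\begin{mainthm}\label{D}
Let $N>1$ be an integer.
\begin{enumerate}
\item A simple involutive solution of cardinality $N$ exists if and only if $N$ is prime or $N$ is not square-free.
\item All indecomposable involutive solutions of cardinality $N$ whose permutation group has abelian Sylow subgroups are multipermutation solutions if and only if $p^2\mid N$ for at most one prime $p$.
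\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{A} does not use the theorem of \cite{CO23}. We do borrow from that paper the idea of passing to the Hall $p'$-part of the brace in the induction, which is a form of the cabling of \cite{LRV}. The main new tool is Lemma~\ref{series}, which turns the socle series of a Hall part into normal subgroups of the whole multiplicative group.

\section{Preliminaries}

A \emph{skew brace} \cite{GV} is a set $B$ with two group structures, $+$ and $\circ$, such that $a\circ(b+c)=a\circ b-a+a\circ c$. We write $ab$ for $a\circ b$, and $0$ for the common identity and for the trivial subgroup. It is a \emph{brace} if $+$ is commutative, and \emph{trivial} if the two operations agree. All skew braces below are finite. The formula $\lambda_a(b)=-a+ab$ defines a homomorphism $\lambda\colon(B,\circ)\to\Aut(B,+)$. The group
\[
\Gamma_B=(B,+)\rtimes_\lambda(B,\circ)
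\]
acts on $(B,+)$ by the automorphisms $(a,g)\cdot b=a+\lambda_g(b)-a$. The maps $g\mapsto(0,g)$ and $g\mapsto(g,g)$ are homomorphisms $(B,\circ)\to\Gamma_B$ whose images together generate $\Gamma_B$. The element $(0,g)$ acts as $\lambda_g$. We denote the action of $(g,g)$ by $\mu_g$, so that $\mu_g(b)=g+\lambda_g(b)-g$.

An \emph{ideal} is a $\lambda$-invariant subset that is a normal subgroup for both operations. The \emph{socle}
\[
\Soc(B)=\ker\lambda\cap Z(B,+)=\{g\in B:\lambda_g=\mu_g=\id\}
\]
is an ideal on which the two operations agree. Put $\Soc_0(B)=0$ and $\Soc_{i+1}(B)/\Soc_i(B)=\Soc(B/\Soc_i(B))$. Let $\ell(B)$ be the least $t$ with $\Soc_t(B)=B$, or $\infty$ if there is none. Then $\ell(B)=1+\ell(B/\Soc(B))$ for $B\ne0$. Moreover, $\ell$ does not increase on passing to a sub-skew brace or a quotient.

Every skew brace is a solution under $r_B(a,b)=(\lambda_a(b),\lambda_a(b)^{-1}ab)$. For this solution $\sigma_a=\lambda_a$ and $\delta_a(b)=-a+b+a$. We use the following standard properties of the permutation skew brace. See \cite{Ba}, \cite[Section 1]{CJKVV}, and, for the form given here, \cite[Section 2]{CJKV}.

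\begin{fact}\label{fact}
Let $X$ be a solution. For $x,y\in X$, one has $(\sigma_x,\tau_x)=(\sigma_y,\tau_y)$ if and only if $(\sigma_x,\delta_x)=(\sigma_y,\delta_y)$. There are a finite skew brace $B=\G(X,r)$, an action of $\Gamma_B$ on $X$, and a map $\iota\colon X\to B$, all natural with respect to isomorphisms of solutions, such that:
\begin{enumerate}
\item[(S1)] $\iota$ is $\Gamma_B$-equivariant and $\iota(X)$ generates $(B,+)$;
\item[(S2)] if both $(b,0)$ and $(0,b)$ act trivially on $X$, then $b=0$;
\item[(S3)] $(0,\iota(x))$ acts as $\sigma_x$, $(\iota(x),0)$ acts as $\delta_x^{-1}$, and the $\Gamma_B$-orbits are the orbits of $X$;
\item[(S4)] $\iota$ is a homomorphism of solutions into $(B,r_B)$ and induces an isomorphism $\Ret(X)\cong\iota(X)$.
\end{enumerate}
If $X$ is involutive, then $B$ is a brace and $(B,\circ)\cong\langle\sigma_x:x\in X\rangle$.
\end{fact}

The next lemma is also known in substance (cf.\ \cite{CT,CJKVV}). We prove it to fix the exact levels.

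\begin{lemma}\label{dict}
Let $X$ be a solution and $B=\G(X,r)$.
\begin{enumerate}
\item $D(X)$ is nilpotent if and only if $(B,+)$ is. This is the case if $\ell(B)<\infty$.
\item $\ell(B)\le\mpl(X)\le\ell(B)+1$. If $X$ is indecomposable, then $\mpl(X)=\ell(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S1) and (S3), the action of $(B,+)$ on $X$ has image $D(X)$ and central kernel. The socle series is central in $(B,+)$.

(2) Let $\Omega$ be a $\Gamma_C$-invariant subset of a skew brace $C$ that generates $(C,+)$. By Fact~\ref{fact}, elements $a,b$ of the solution $\Omega$ are identified in $\Ret(\Omega)$ exactly when $\lambda_a=\lambda_b$ and $a,b$ induce the same inner automorphism of $(C,+)$. Put $s=ab^{-1}$. The first condition says that $\lambda_s=\id$. Given this, $a=s+b$, and the second condition says that $s\in Z(C,+)$. So $\Ret(\Omega)$ is the image of $\Omega$ in $C/\Soc(C)$. By (S4) and induction, $\Ret^{i+1}(X)$ is the image $\Omega_i$ of $\iota(X)$ in $B/\Soc_i(B)$. This gives $\mpl(X)\le\ell(B)+1$.

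Since $\Omega_i$ generates $B/\Soc_i(B)$ additively, $\ell(B)\le i+1$ if and only if $\Gamma_B$ acts trivially on $\Omega_i$. By (S2), $\ell(B)=0$ if and only if $\Gamma_B$ acts trivially on $X$. Thus for every $t\ge0$, we have $\ell(B)\le t$ if and only if $\Gamma_B$ acts trivially on $\Ret^t(X)$. This condition follows from $|\Ret^t(X)|=1$, and is equivalent to it when $\Gamma_B$ is transitive on $X$.
\end{proof}

\section{Hall parts and their socle series}

In this section $B$ is a skew brace with nilpotent additive group. Let $\omega$ be a set of primes and $\omega'$ its complement. Then $(B,+)=B_\omega\times B_{\omega'}$. The factor $B_\omega$ is characteristic in $(B,+)$, hence $\lambda$-invariant. It is therefore a sub-skew brace and a Hall $\omega$-subgroup of $(B,\circ)$. By P.~Hall's criterion, $(B,\circ)$ is solvable.

A normal subgroup meets a Hall subgroup in a Hall subgroup of its own. So for $N\trianglelefteq(B,\circ)$ we have
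\begin{equation}\label{hall}
N=(N\cap B_\omega)(N\cap B_{\omega'}).
\end{equation}
We write $O_\omega(B)$ for the largest normal $\omega$-subgroup of $(B,\circ)$. It lies in $B_\omega$. The additive projection $e=e_\omega\colon B\to B_\omega$ is $\Gamma_B$-equivariant, so
\begin{equation}\label{cocycle}
e(gh)=e(g)+\lambda_g(e(h))\qquad(g,h\in B).
\end{equation}

For braces, the next two lemmas are contained in the proofs of \cite[Theorem 4.5 and Lemma 3.5]{CO23}.

\begin{lemma}\label{coprime}
If $g\in O_{\omega'}(B)$, then $\lambda_g$ is the identity on $B_\omega$.
\end{lemma}

\begin{proof}
For $b\in B_\omega$ we have $gb=bg'$ with $g'\in O_{\omega'}(B)$. Apply $e_\omega$ and use \eqref{cocycle} to get $\lambda_g(b)=b$.
\end{proof}

\begin{lemma}\label{abelian}
Suppose that $P=B_p$ is non-zero and normal in $(B,\circ)$, and that $\Gamma_P$ induces an abelian group of automorphisms of $(P,+)$. Then $P\cap\Soc(B)\ne0$.
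\end{lemma}

\begin{proof}
By Lemma~\ref{coprime}, $\Soc(P)\subseteq\Soc(B)$. So we work inside $P$ and suppose that $\Soc(P)=0$. Let $Z=Z(P,+)$. For $g,a\in P$, the map $\lambda_g$ commutes with additive conjugation by $a$, so $\lambda_g(a)\in a+Z$. Hence $g\mapsto g+Z$ is a homomorphism $(P,\circ)\to(P,+)/Z$, and its kernel $Z$ is normal in $(P,\circ)$.

The $p$-group $\lambda(P)$ fixes some non-zero $z\in Z$. For $a\in P$, the commutator $zaz^{-1}a^{-1}$ lies in $Z$. It also lies in $\ker\lambda$, because $\lambda(P)$ is abelian. So it lies in $\Soc(P)=0$. Therefore
\[
za=az=a+\lambda_a(z)=a+z=z+a\qquad\text{for all }a\in P.
\]
Thus $z\in\Soc(P)$, a contradiction.
\end{proof}

\begin{lemma}\label{series}
Let $M=B_\omega$ and $S_i=\Soc_i(M)$. Then each $S_i$ is $\Gamma_B$-invariant. Put
\[
C_i=\{g\in B:\lambda_g\text{ and }\mu_g\text{ induce the identity on }M/S_i\},\qquad E_i=C_i\cap B_{\omega'}.
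\]
Then $C_i=S_{i+1}E_i$, and both $C_i$ and $K_i=S_iE_i$ are normal subgroups of $(B,\circ)$.
\end{lemma}

\begin{proof}
Each $S_i$ is normal in $(M,+)$, hence in $(B,+)$, and $S_0=0$ is $\Gamma_B$-invariant. Assume that $S_i$ is $\Gamma_B$-invariant. We prove the assertions about $C_i$ and $K_i$, and that $S_{i+1}$ is invariant under $\lambda(B)$.

The set $C_i$ is the intersection of the kernels of two actions of $(B,\circ)$, so it is a normal subgroup. By the definition of the socle, $C_i\cap M=S_{i+1}$. Thus $C_i=S_{i+1}E_i$ by \eqref{hall}. By \eqref{cocycle}, the map
\[
\varphi\colon(C_i,\circ)\to(M/S_i,+),\qquad\varphi(c)=e(c)+S_i,
\]
is a homomorphism. Since $e(su)=s$ for $s\in S_{i+1}$ and $u\in E_i$, its image is $S_{i+1}/S_i$ and its kernel is $K_i$. In particular, the image is central in $(M/S_i,+)$.

Let $g\in B$ and $c\in C_i$. By \eqref{cocycle}, $\lambda_g(e(g^{-1}))=-e(g)$. Modulo $S_i$ we obtain
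\begin{align*}
e(gcg^{-1})&=e(g)+\lambda_g(e(c))+\lambda_g\lambda_c(e(g^{-1}))\\
&\equiv e(g)+\lambda_g(e(c))-e(g)\equiv\lambda_g(e(c)).
\end{align*}
The last step holds because $\lambda_g$ preserves the centre of $(M/S_i,+)$. So $\varphi(gcg^{-1})=\lambda_g(\varphi(c))$. Hence the kernel of $\varphi$ is normal in $(B,\circ)$, and its image is invariant under $\lambda(B)$.
\end{proof}

\begin{proposition}\label{same}
If $O_{\omega'}(B)=0$, then $\Soc(B)=\Soc(B_\omega)$.
\end{proposition}

\begin{proof}
In Lemma~\ref{series}, $E_0=K_0$ is a normal $\omega'$-subgroup, so $E_0=0$. Thus $C_0=\Soc(B_\omega)$ is a normal $\omega$-subgroup of $(B,\circ)$. By Lemma~\ref{coprime}, $\lambda(C_0)$ is trivial on $B_{\omega'}$ as well as on $B_\omega$. Since $C_0\subseteq Z(B_\omega,+)\subseteq Z(B,+)$, we get $C_0\subseteq\Soc(B)$. The reverse inclusion is clear from the definition of $C_0$.
\end{proof}

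\begin{proposition}\label{normal}
Let $p$ be a prime and $M=B_{p'}$. Suppose that $\ell(M)<\infty$, and that $(M,+)$ is generated by a union $Y$ of $\Gamma_B$-orbits whose lengths are prime to $p$. Then $B_p$ is normal in $(B,\circ)$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{series} with $\omega=p'$. We claim that $E_i\subseteq E_{i-1}$ for all $i\ge1$.

Consider the action of $\Gamma_B$ on $V=M/S_{i-1}$. The group $S_i\subseteq C_{i-1}$ acts trivially on $V$ under both $\lambda$ and $\mu$. For $u\in E_i\subseteq B_p$, the maps $\lambda_u$ and $\mu_u$ agree on $M$, since $u$ commutes additively with $M$. Hence in $\Aut(V,+)$ we have
\[
U:=\lambda(K_i)=\lambda(E_i)=\mu(E_i)=\mu(K_i).
\]
This is a $p$-group. As $K_i$ is normal in $(B,\circ)$, the group $U$ is normalized by every $\lambda_g$ and every $\mu_g$. So $U$ is normal in the image of $\Gamma_B$.

Each $\Gamma_B$-orbit in the image of $Y$ in $V$ has length prime to $p$, and it splits into $U$-orbits of one common $p$-power length. So $U$ fixes this generating set of $V$ pointwise, and $U$ is trivial. Therefore $E_i\subseteq C_{i-1}$, which proves the claim.

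For $t=\ell(M)$ we have $C_t=B$ and $E_t=B_p$. By the claim $B_p=E_0=K_0$, which is normal.
\end{proof}

\section{Proof of Theorem A and its corollaries}

We first isolate the data needed for the induction. An automorphism $\alpha$ of a skew brace $B$ acts on $\Gamma_B$ by $\alpha(a,g)=(\alpha(a),\alpha(g))$.

\begin{definition}
A \emph{system} $(B,X)$ consists of a skew brace $B$ with nilpotent additive group, a finite non-empty $\Gamma_B$-set $X$, and a map $\iota\colon X\to B$ satisfying (S1), (S2) and the following condition.
\begin{enumerate}
\item[(H)] For any two orbits $O,O'\subseteq X$ there are $\alpha\in\Aut(B)$ and $f\in\Sym(X)$ with $f(O)=O'$, $\iota f=\alpha\iota$, and $f(\gamma x)=\alpha(\gamma)f(x)$ for all $\gamma\in\Gamma_B$ and $x\in X$.
\end{enumerate}
All orbits then have the same length, which we denote by $d(X)$.
\end{definition}

Condition (H) is automatic if there is only one orbit. By Fact~\ref{fact} and Lemma~\ref{dict}, a homogeneous solution $X$ with nilpotent derived group gives a system $(\G(X,r),X)$.

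\begin{lemma}\label{systems}
Let $(B,X)$ be a system.
\begin{enumerate}
\item Let $R$ be an $\Aut(B)$-invariant normal $p$-subgroup of $\Gamma_B$ acting non-trivially on $X$, and suppose that $p^2\nmid d(X)$. Then $p\mid d(X)$, and all $R$-orbits on $X$ have length $p$.
\item Let $M=B_\omega$ and $Y=e_\omega\iota(X)$. If $\Gamma_M$ is transitive on each $\Gamma_B$-orbit in $Y$, then $(M/\Soc(M),Y)$ is a system and $d(Y)\mid d(X)$. In particular, $(B/\Soc(B),\iota(X))$ is a system.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By normality, the $R$-orbits inside one $\Gamma_B$-orbit have a common length, which is a power of $p$ dividing $d(X)$. By (H), this length does not depend on the $\Gamma_B$-orbit. It is not $1$, so it is $p$.

(2) The action of $\Gamma_M$ on $Y\subseteq M$ factors through $\Gamma_{M/\Soc(M)}$. We take the quotient map $Y\to M/\Soc(M)$ as the new $\iota$. Since $Y$ generates $(M,+)$, (S1) holds. If $b\in M$ and both $(b,0)$ and $(0,b)$ fix $Y$ pointwise, then they fix $M$ pointwise, so $b\in\Soc(M)$. This gives (S2).

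By hypothesis, the $\Gamma_M$-orbits in $Y$ are the sets $e_\omega\iota(O)$ with $O$ an orbit in $X$. Their lengths divide $d(X)$. An automorphism $\alpha$ as in (H) preserves $M$, $\Soc(M)$ and $Y$, and maps $e_\omega\iota(O)$ onto $e_\omega\iota(O')$. The maps it induces on $M/\Soc(M)$ and on $Y$ give (H). For the last assertion, let $\omega$ be the set of all primes.
\end{proof}

\begin{theorem}\label{core}
Let $(B,X)$ be a system and $d=d(X)$. Let $\pi$ be any set of primes containing all $p$ with $p^2\mid d$, and let $k$ be the number of prime divisors of $d$ outside $\pi$. Suppose that $\ell(B_\pi)<\infty$. Then:
\begin{enumerate}
\item[(a)] $\ell(B)\le\ell(B_\pi)+k$;
\item[(b)] if $p\notin\pi$ divides $|B|$, then $p\mid d$ and $B_p$ is a trivial brace on an elementary abelian group.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\pi$ and argue by induction on $|B|$. The case $B=0$ is clear, so let $B\ne0$.

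\medskip\noindent
\textbf{Claim.} \emph{Let $p\notin\pi$ and suppose that $O_p(B)\ne0$. Then $p\mid d$, the group $B_p$ is elementary abelian and contained in $\Soc(B)$, and $d(\iota(X))$ divides $d/p$.}

\medskip
Put $P=B_p$, $M=B_{p'}$, and $R=P\rtimes O_p(B)\le\Gamma_B$.

\emph{Step 1: all $R$-orbits on $X$ have length $p$.} By Lemma~\ref{coprime}, $R$ acts trivially on $M$. The quotient of $\Gamma_B$ by its normal subgroup $P\times0$ is $(M,+)\rtimes(B,\circ)$. In this quotient $O_p(B)$ is normal, because it centralizes $(M,+)$ and is normal in $(B,\circ)$. So $R$ is a normal $p$-subgroup of $\Gamma_B$. It is $\Aut(B)$-invariant, and it acts non-trivially on $X$ by (S2). Lemma~\ref{systems}(1) now gives the assertion and shows that $p\mid d$. On each of its orbits $R$ induces a $p$-subgroup of $\Sym(p)$, so the group induced by $R$ on $X$ is elementary abelian.

\emph{Step 2: $\ell(M)<\infty$.} Let $Y=e_{p'}\iota(X)$. The equivariant map $e_{p'}\iota\colon X\to Y$ is constant on $R$-orbits. Hence the lengths of the $\Gamma_B$-orbits in $Y$ divide $d/p$, and are prime to $p$. Since $\Gamma_M$ has $p$-power index in $\Gamma_B$, it is transitive on each of these orbits. By Lemma~\ref{systems}(2), $(M/\Soc(M),Y)$ is a system with $d(Y)\mid d$. Its skew brace is smaller than $B$, and its Hall $\pi$-part is a quotient of $M_\pi=B_\pi$. By induction $\ell(M/\Soc(M))<\infty$, and so $\ell(M)<\infty$.

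\emph{Step 3: $S=P\cap\Soc(B)$ is non-zero.} By Step 2 and Proposition~\ref{normal}, $P$ is normal in $(B,\circ)$. Thus $O_p(B)=P$ and $R=\Gamma_P$. By Step 1 and (S1), $\Gamma_P$ induces an abelian group of automorphisms of $(B,+)$, and hence of $(P,+)$. Lemma~\ref{abelian} gives $S\ne0$.

\emph{Step 4: conclusion.} Being the Sylow $p$-subgroup of $\Soc(B)$, the set $S$ is an $\Aut(B)$-invariant ideal. So $T=S\times S\le R$, which is the kernel of $\Gamma_B\to\Gamma_{B/S}$, is an $\Aut(B)$-invariant normal $p$-subgroup of $\Gamma_B$. It acts non-trivially on $X$ by (S2). By Lemma~\ref{systems}(1) its orbits have length $p$, so they are the $R$-orbits.

But $T$ acts trivially on $B$. Hence $\iota$ is constant on $R$-orbits, and $d(\iota(X))$ divides $d/p$. It also follows that $R=\Gamma_P$ fixes $\iota(X)$, and therefore $B$, pointwise. This means that $P\subseteq\Soc(B)$. For $b\in P$ we now have $b^p=pb$, and both $(pb,0)$ and $(0,b^p)$ act trivially on $X$ by Step 1. So $pb=0$ by (S2). The Claim is proved.

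\medskip
Put $\bar B=B/\Soc(B)$. By Lemma~\ref{systems}(2), $(\bar B,\iota(X))$ is a system whose orbit length divides $d$. Moreover, $\bar B_\pi$ is a quotient of $B_\pi$.

Suppose first that $O_{\pi'}(B)=0$. Then $B_\pi\ne0$. By Proposition~\ref{same}, $\Soc(B)=\Soc(B_\pi)$, and this is non-zero because $\ell(B_\pi)<\infty$. So $|\bar B|<|B|$ and $\ell(\bar B_\pi)=\ell(B_\pi)-1$. By induction,
\[
\ell(B)=1+\ell(\bar B)\le1+(\ell(B_\pi)-1)+k.
\]

Suppose next that $O_{\pi'}(B)\ne0$. Since $(B,\circ)$ is solvable, $O_p(B)\ne0$ for some $p\notin\pi$. By the Claim, $|\bar B|<|B|$ and $d(\iota(X))$ has at most $k-1$ prime divisors outside $\pi$. By induction,
\[
\ell(B)=1+\ell(\bar B)\le1+\ell(B_\pi)+(k-1).
\]
This proves (a), and shows that $|\bar B|<|B|$ in both cases.

For (b), let $p\notin\pi$ divide $|B|$. If $p$ divides $|\Soc(B)|$, then $O_p(B)\ne0$ and the Claim applies. Otherwise $B_p\cong\bar B_p$ as skew braces, and the inductive hypothesis applies.
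\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $X$ is a multipermutation solution, then $\ell(B)<\infty$ and $D(X)$ is nilpotent by Lemma~\ref{dict}. Also $\ell(B_\pi)\le\ell(B)$, since $B_\pi$ is a sub-skew brace. Conversely, if $D(X)$ is nilpotent and $\ell(B_\pi)<\infty$, then Theorem~\ref{core} applies to $(B,X)$ and gives (1) and (3). By Lemma~\ref{dict}(2), $X$ is a multipermutation solution and (2) holds.
\end{proof}

Corollary~\ref{B} is the case $\pi=\emptyset$ of Theorem~\ref{A}, combined with Lemma~\ref{dict}(2).

\begin{proof}[Proof of Corollary~\ref{C}]
Here $B=\G(X,r)$ is a brace with multiplicative group $G$, and every Hall $\pi$-subgroup of $G$ is conjugate to $B_\pi$. By Theorem~\ref{A}, it suffices to show that $\ell(C)<\infty$ for every brace $C$ whose multiplicative group is abelian or has cyclic Sylow subgroups. This is known \cite{CJO,ALV}, and it also follows from Lemma~\ref{abelian}. Indeed, if $C\ne0$, the Sylow subgroup of $(C,\circ)$ for the largest prime divisor of $|C|$ is abelian and normal (in the second case by Burnside's normal complement theorem). So $\Soc(C)\ne0$, and the hypothesis passes to $C/\Soc(C)$.
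\end{proof}

\section{Constructions and sharpness}

A finite \emph{cycle set} is a finite non-empty set with a binary operation such that all maps $L_x\colon y\mapsto x\cdot y$ are bijective and $(x\cdot y)\cdot(x\cdot z)$ is symmetric in $x$ and $y$. By Rump \cite{Ru}, the rule $\sigma_x=L_x^{-1}$ gives a bijective correspondence between finite cycle sets and involutive solutions. Homomorphisms of involutive solutions are the maps preserving this operation. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds, and for $0$ otherwise.

\subsection*{Simple solutions}
For $m\ge2$ and $n\ge1$, define an operation on $X_{m,n}=\Z/m\times\Z/n\times\Z/m$ by
\[
(a,b,c)\cdot(x,y,z)=\bigl(x+c,\ y+[a=x],\ z+[(a,b)=(x,y)]\bigr).
\]
This modifies the non-simple solutions of \cite[Section 2]{CO26}, in which the middle coordinate is $y+1$.

\begin{proposition}\label{simple}
$X_{m,n}$ is a simple, indecomposable, irretractable involutive solution of cardinality $m^2n$.
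\end{proposition}

\begin{proof}
Let $A=(a,b,c)$, $U=(x,y,z)$ and $W=(u,v,w)$. The map $L_A$ is triangular, so it is bijective. It also induces bijections on the first coordinate and on the pair of the first two coordinates. Hence $A\cdot U$ and $A\cdot W$ agree in the first coordinate, or in the first two, exactly when $U$ and $W$ do. The three coordinates of $(A\cdot U)\cdot(A\cdot W)$ are therefore
\begin{gather*}
u+c+z+[(a,b)=(x,y)],\qquad v+[a=u]+[x=u],\\
w+[(a,b)=(u,v)]+[(x,y)=(u,v)].
\end{gather*}
They are symmetric in $A$ and $U$, so $X_{m,n}$ is a cycle set. The first coordinate of $L_A$ determines $c$, and the third determines $(a,b)$. So the solution is irretractable.

Let $F_u=\{u\}\times\Z/n\times\Z/m$ and $\theta_u=L_{(u,0,0)}$. Then $\theta_u$ fixes every point outside $F_u$, and $\theta_u(u,y,z)=(u,y+1,z+[y=0])$. In particular $\theta_u^n(u,y,z)=(u,y,z+1)$, so $\theta_u$ permutes $F_u$ in a single cycle. Since $L_{(0,0,1)}$ maps $F_u$ onto $F_{u+1}$, the solution is indecomposable.

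Now let $f$ be a non-injective homomorphism from $X_{m,n}$ to a solution, and write $A\sim A'$ if $f(A)=f(A')$. This equivalence relation is compatible with the operation in both arguments. We show that it has only one class.

First, there are equivalent points with different third coordinates. Indeed, take distinct points $(x,y,z)\sim(x',y',z')$. If $z=z'$, then $(x,y)\ne(x',y')$, and $L_{(x,y,0)}$ maps the two points to equivalent points with third coordinates $z+1$ and $z$.

Fix $A\sim A'$ with different third coordinates. For every $U$, the points $A\cdot U$ and $A'\cdot U$ are equivalent and have different first coordinates. As $L_A$ is surjective, every $W\in F_u$ is equivalent to some $W'\notin F_u$. Then $\theta_u^j(W)\sim\theta_u^j(W')=W'$ for all $j\ge0$. So each $F_u$ lies in a single class.

In particular $(0,0,0)\sim(0,0,1)$. For $W\in F_u$, the points $(0,0,0)\cdot W\in F_u$ and $(0,0,1)\cdot W\in F_{u+1}$ are thus equivalent. Hence all the sets $F_u$ lie in the same class, and $f$ is constant.
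\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) If $N$ is not square-free, write $N=m^2n$ with $m\ge2$ and use Proposition~\ref{simple}. If $N$ is prime, the cycle set $\Z/N$ with $x\cdot y=y+1$ is simple, because the fibres of a homomorphism are blocks for an $N$-cycle. For square-free composite $N$ there is no simple involutive solution, by \cite[Theorem 4.5]{CO23}.

(2) The ``if'' part follows from Corollary~\ref{C}. For the converse, let $N=p^2q^2t$ with distinct primes $p,q$. On the abelian group $W_t=\Z/p\times\Z/q\times\Z/p\times\Z/q\times\Z/t$ define
\begin{multline*}
(a_1,a_2,c_1,c_2,s)\cdot(x_1,x_2,z_1,z_2,y)\\
=\bigl(x_1+c_1,\ x_2+c_2,\ z_1+[a_2=x_2],\ z_2+[a_1=x_1],\ y+1\bigr).
\end{multline*}
For $t=1$ this is of the type studied in \cite[Section 4]{CO21}. The left multiplications are clearly bijective. Call the two arguments above $A$ and $U$, and let $W=(u_1,u_2,w_1,w_2,v)$. The coordinates of $(A\cdot U)\cdot(A\cdot W)$ are
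\[
u_i+c_i+z_i+[a_j=x_j],\qquad w_i+[a_j=u_j]+[x_j=u_j],\qquad v+2,
\]
where $\{i,j\}=\{1,2\}$. They are symmetric in $A$ and $U$, so $W_t$ is a cycle set of cardinality $N$.

By a suitable choice of $A$, any given point can be translated by any vector $(c_1,c_2,\varepsilon_1,\varepsilon_2,1)$ with $\varepsilon_1,\varepsilon_2\in\{0,1\}$. These vectors generate the group $W_t$, so the solution is indecomposable.

Each $L_A$ acts separately on $(z_1,x_2)$, on $(z_2,x_1)$ and on $y$. This embeds the permutation group in
\[
(\Z/p\wr\Z/q)\times(\Z/q\wr\Z/p)\times\Z/t,
\]
which has abelian Sylow subgroups. Finally, $L_A$ determines $a_1,a_2,c_1,c_2$ and does not depend on $s$. Thus $\Ret(W_t)\cong W_1$ and $\Ret(W_1)\cong W_1$, so $W_t$ is not a multipermutation solution.
\end{proof}

\subsection*{Sharpness of Theorem A}

\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}
\item If $p$ is a prime and $p^2\mid N$, there is an indecomposable involutive solution of cardinality $N$ with $\ell(B_{p'})<\infty$ and $\ell(B)=\infty$. Hence no prime can be removed from $\pi$ in Theorem~\ref{A}.
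\item For all $t\ge1$ and $k\ge0$ there is an indecomposable involutive solution $X$ such that exactly $k$ primes divide $|X|$ exactly once, $\ell(B_\pi)=t$, and $\mpl(X)=t+k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $X_{p,n}$ with $n=N/p^2$. It is irretractable, so $\ell(B)=\infty$. Every element of its permutation group has the form
\[
(x,y,z)\mapsto(x+c,\ y+f(x),\ z+g(x,y)).
\]
On a $p'$-subgroup we have $c=0$. The map sending an element of such a subgroup to $f$ is then a homomorphism to $(\Z/n)^p$ whose kernel is a $p$-group, so it is injective. Hence $(B_{p'},\circ)$ is abelian, and $\ell(B_{p'})<\infty$ as in the proof of Corollary~\ref{C}.

(2) We use the extension from \cite[Section 5]{CO23}, where the case $t=0$ is treated. For a cycle set $Y$ and a prime $p$, let $Y[p]=Y\times\Z/p$ with
\[
(y,a)\cdot(z,b)=(y\cdot z,\ b+[y=z]).
\]
This is a cycle set, since $[y=u]+[z=u]$ is symmetric in $y$ and $z$. The map $L_{(y,a)}$ determines $y$ and does not depend on $a$, so $\Ret(Y[p])\cong Y$. The kernel of the induced brace epimorphism $\G(Y[p])\to\G(Y)$ consists of maps of the form $(z,b)\mapsto(z,b+f(z))$, so it is a $p$-group.

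If $Y$ is indecomposable and retractable, then so is $Y[p]$. Indeed, choose $y\ne y'$ with $L_y=L_{y'}$. Then $L_{(y',0)}^{-1}L_{(y,0)}$ maps $(y,b)$ to $(y,b+1)$, which gives transitivity.

Start with $\Z/4$ with $x\cdot y=y+1$, and apply the construction $t-1$ times with $p=2$. The result $Y$ is indecomposable of cardinality $2^{t+1}$ and level $t$, and $\G(Y)$ is a $2$-group. Let $X=Y[p_1]\cdots[p_k]$ for distinct odd primes $p_1,\dots,p_k$. Then $X$ is indecomposable, $\pi=\{2\}$ and $\mpl(X)=t+k$. Moreover $B_\pi\cong\G(Y)$, so $\ell(B_\pi)=t$ by Lemma~\ref{dict}.
\end{proof}

\end{document}
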